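\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\def\R{{\mathbb R}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\hp{\widehat{\mathbb P}}
\def\he{\widehat{\mathbb E}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\T{{\mathbb T}}
\def\LL{{\mathbb L}}
\def\C{{\mathcal C}}
\def\G{{\mathscr G}}
\def\sT{{\mathsf T}}
\def\sK{{\mathsf K}}
\def\sh{{\mathsf h}}
\def\sk{{\mathsf k}}
\def\esc{{\mathfrak e}}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\def\rt{\varnothing}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\begin{abstract}
We study the drift of the potential energy for randomly biased walks and for the Metropolis algorithm on a tree with bounded i.i.d.\ energy increments. Aldous asked whether, at some temperature, the algorithm lowers the energy at a linear rate whenever the landscape allows it. This was known under a reversibility condition on the increments; we prove it for every bounded law. We then analyse the walks near the critical point of the landscape, where the slow regime appears. For every law, the energy drift changes sign asymptotically at twice the critical inverse temperature. For non-arithmetic laws, the drift per generation has a universal limit given by two trigamma functions. It follows that, on the logarithmic scale, the rate of the optimally tuned Metropolis algorithm is the square of the rate of the best search algorithm.
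\end{abstract}

\title[The energy drift of biased random walks on trees]{The energy drift of biased random walks on trees and the efficiency of the Metropolis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{s:intro}

Consider a Galton--Watson tree $\T$ with root $\rt$, in which each vertex has between $2$ and $d$ children, and $m$ children on average. The vertices $x\ne\rt$ carry i.i.d.\ labels $\xi_x$, independent of the tree and distributed as a random variable $\xi$ with $|\xi|\le B$. The {\bf potential}, or energy, of $x$ is
$$
V(x):=\sum_{y\in\,]\!]\rt,\,x]\!]}\xi_y ,
$$
the sum being over the path from $\rt$ (excluded) to $x$. We write $|x|$ for the generation of $x$ and $\pa x$ for its parent. The root is given an artificial parent $\pa\rt$.

Fix an inverse temperature $\beta>0$. Given the labelled tree $\omega$, we run one of the following Markov chains $(X_n)$, started at $\rt$ and reflected at $\pa\rt$.

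\smallskip
{\bf (B)} {\it The randomly biased walk.} From $x$, it jumps to $\pa x$ or to a child $y$ of $x$, with probabilities proportional to $1$ and to $\ee^{-\beta\xi_y}$ respectively.

\smallskip
{\bf (M)} {\it The Metropolis algorithm.} From $x$, each neighbour $y$ is proposed with probability $\frac1{d+1}$, and is accepted with probability $\sh(\ee^{-\beta[V(y)-V(x)]})$ (with probability $1$ if $y=\pa\rt$). In all other cases the chain stays at $x$. Here $\sh:(0,\infty)\to(0,1]$ is a fixed non-decreasing function with $\sh(t)=t\,\sh(1/t)$, such as $\min(1,t)$ or $\frac t{1+t}$.

\smallskip
Unless otherwise stated, the results hold for both chains. We denote by $\P$ the law of $\omega$, by $P_\omega$ the quenched law, and by $\p$ the annealed law. Our standing assumption is that low energies exist:
\begin{equation}\label{feasible}
\lim_{n\to\infty}\frac1n\min_{|x|=n}V(x)<0 .
\end{equation}
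(The limit is a.s.\ a constant, see Biggins \cite{biggins}.) The walk is then transient, and we shall see that the limits
\begin{equation}\label{limits}
v(\beta):=\lim_{n\to\infty}\frac{|X_n|}n>0,\qquad s(\beta):=\lim_{n\to\infty}\frac{V(X_n)}{|X_n|},\qquad r(\beta):=-\lim_{n\to\infty}\frac{V(X_n)}n
\end{equation}
exist $\p$-a.s.\ and are deterministic. We call them the speed, the slope and the rate. Of course $r=-vs$.

Model (B) goes back to Lyons and Pemantle \cite{lyons-pemantle}. When $\beta V$ is in the boundary case, the limit in \eqref{feasible} is zero and the walk is recurrent and very slow \cite{fhs,hs-slow}. Hu and Shi \cite{hs} discovered that it nevertheless climbs high in the landscape: $\max_{k\le n}\beta V(X_k)\sim\frac12(\log n)^2$, whereas a single branch would only allow heights of order $\log n$. The present paper describes this competition between energy and entropy on the transient side of the transition.

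Model (M) was proposed by Aldous \cite{aldous98} as a benchmark for optimization algorithms. He raised two problems.

\smallskip
\qquad$\bullet$ Does \eqref{feasible} imply that $r(\beta)>0$ for some $\beta$?

\qquad$\bullet$ How does the algorithm compare with others when \eqref{feasible} is about to fail?

\smallskip
\noindent Maillard and Zeitouni \cite{mz} answered the first question for bounded laws which, like the law on $\{-1,1\}$ considered by Aldous, satisfy the reversibility condition
\begin{equation}\label{XR}
\E[\ee^{-\beta_0\xi}f(\xi)]=\E[f(-\xi)]\quad\hbox{for some $\beta_0>0$ and all bounded Borel $f$.}
\end{equation}
They proved an Einstein relation at $\beta_0$, which gives $r(\beta)>0$ for $\beta$ slightly larger than $\beta_0$. As they point out, \eqref{XR} is essential to their method. Our first result removes this condition. When it does hold, we obtain the sign of $r$ at all temperatures.

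\begin{theorem}\label{t:aldous}
Assume \eqref{feasible}.

{\rm (i)} We have $\limsup_{\beta\to\infty}s(\beta)<0$. Hence $r(\beta)>0$ for all sufficiently large $\beta$.

{\rm (ii)} In model {\rm (M)}, under \eqref{XR}, we have $(\beta-\beta_0)\,r(\beta)>0$ for all $\beta\neq\beta_0$.
\end{theorem}

We turn to the second problem. Fix a centred law $\mu$ on $[-B,B]$ with variance $\sigma^2>0$, and put $M(t):=\int\ee^{tx}\mu(\dd x)$. Let the labels have law
\begin{equation}\label{family}
\P(\xi\in\dd x)=\frac{\ee^{\vartheta x}}{M(\vartheta)}\,\mu(\dd x),\qquad\vartheta>0 .
\end{equation}
Every bounded law which has positive mean and charges $(-\infty,0)$ is of this form. Define $\beta_c>0$ by $M(\beta_c)=m$. By \cite{biggins}, \eqref{feasible} holds if and only if $\vartheta<\beta_c$. At $\vartheta=\beta=\beta_c$, model (B) is the slow walk of \cite{hs}. We measure the distance to the critical point by
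\begin{equation}\label{L}
\eps:=\log\frac m{M(\vartheta)},\qquad L:=\frac{\pi\sigma}{(2\eps)^{1/2}} .
\end{equation}
Let $\LL$ be the closed subgroup of $\R$ generated by the support of $\mu$. The law $\mu$ is non-arithmetic if $\LL=\R$. Let $\psi:=\Gamma'/\Gamma$, so that $\psi'(u)=\sum_{k\ge0}(k+u)^{-2}$. The following is our main result.

\begin{theorem}\label{t:main}
Assume \eqref{family} and let $\vartheta\uparrow\beta_c$. The following estimates hold locally uniformly in $\beta$, in the ranges indicated.

{\rm (i)} For $\beta>\beta_c$, we have $v(\beta)\asymp L^3\,\ee^{-\beta L}$.

{\rm (ii)} For $\beta_c<\beta<2\beta_c$, we have $s(\beta)\asymp L^{-3}$ and $-r(\beta)\asymp\ee^{-\beta L}$. For $\beta>2\beta_c$, we have $-s(\beta)\asymp L^{-3}$ and $r(\beta)\asymp\ee^{-\beta L}$.

{\rm (iii)} If $\mu$ is non-arithmetic, then for $\beta>\beta_c$,
\begin{equation}\label{trigamma}
L^3\,s(\beta)\ \longrightarrow\ \frac{\pi^2\sigma^2}{\beta^2}\Big[\psi'\Big(1-\frac{\beta_c}\beta\Big)-\psi'\Big(\frac{\beta_c}\beta\Big)\Big].
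\end{equation}
\end{theorem}

Thus entropy keeps pushing the walk uphill until the temperature is half the critical one. Condition \eqref{XR} says that $\mu$ is symmetric, with $\beta_0=2\vartheta$, and this explains the threshold $2\beta_c$ in that special case. In general no such symmetry is available at the microscopic level. It emerges in the limit.

Theorem \ref{t:main} allows us to compare the walks with other algorithms. A {\it search algorithm} opens distinct vertices $x(1)=\rt,\,x(2),\dots$, each vertex after the first being a child of a vertex already opened. Opening a vertex reveals its children and their labels. The choice of $x(n)$ may use what has been revealed, as well as independent randomness. Put
$$
r_{\rm opt}:=\sup_{\rm algorithms}\ \limsup_{n\to\infty}\frac1n\,\e\Big[-\min_{k\le n}V(x(k))\Big].
$$

\begin{theorem}\label{t:square}
Assume \eqref{family} and let $\vartheta\uparrow\beta_c$. Then
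\begin{align}
\sup_{\beta>0}r(\beta)&=\exp\big(-(2+o(1))\,\beta_cL\big),\label{best-metro}\\
r_{\rm opt}&=\exp\big(-(1+o(1))\,\beta_cL\big).\label{best-all}
\end{align}
Any choice of $\beta=\beta(\vartheta)$ achieving the exponent in \eqref{best-metro} converges to $2\beta_c$.
\end{theorem}

In Aldous's example, the tree is binary and $\P(\xi=-1)={\tt p}=1-\P(\xi=1)$. The critical point is ${\tt p}_c=\frac{2-\sqrt3}4$, and $\beta_c=\log(2+\sqrt3)$. Formula \eqref{best-metro} becomes
$$
\lim_{{\tt p}\downarrow{\tt p}_c}({\tt p}-{\tt p}_c)^{1/2}\log\sup_{\beta>0}r(\beta)=-\frac{\pi\log(2+\sqrt3)}{2(1-2{\tt p}_c)^{1/2}}=-2.22\ldots
$$

The new part of Theorem \ref{t:square} is \eqref{best-metro}; we know of no earlier rigorous asymptotics for $r(\beta)$ near the critical point. The exponent in \eqref{best-all} is that of the survival probability of a killed branching random walk. It was found by Aldous \cite{aldous98} in his example, in connection with the greedy algorithm of \cite{aldous92}, and by Gantert, Hu and Shi \cite{ghs} for general laws. Bounds valid for all algorithms are due to Stacey \cite{stacey} and Pemantle \cite{pemantle}. We include a short proof of \eqref{best-all} in our setting so that the comparison is complete. An essential singularity of the same type was established by Poudevigne and Wildemann \cite{pw} for the vertex-reinforced jump process on trees.

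Two ideas in the proof of Theorem \ref{t:main} are borrowed. The use of complex exponentials as exact solutions away from the boundaries comes from Brunet and Derrida \cite{bd} and B\'erard and Gou\'er\'e \cite{bg}. Gluing two half-line problems is the strategy of Derrida and Hilhorst \cite{derrida-hilhorst} for Lyapunov exponents of random $2\times2$ matrices, made rigorous in the centred case in \cite{gg,cggh}. Those works glue invariant measures. Here we need the principal eigenvalue of a weighted kernel, and its exact dependence on the weights.

Section \ref{s:outline} describes the strategy, and Section \ref{s:prelim} collects facts on conductances and on the spine. Theorem \ref{t:aldous} is proved in Section \ref{s:aldous}. Section \ref{s:main} contains the eigenvalue analysis and the proofs of Theorem \ref{t:main} and \eqref{best-metro}. Appendix \ref{s:A} deals with a one-dimensional killed walk, and Appendix \ref{s:B} with \eqref{best-all}.

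The letters $c$, $C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. An $\LL$-periodic function is one which is invariant under translation by $\LL$, so it is constant if $\LL=\R$.

\section{Proofs of the theorems: an outline}\label{s:outline}

Both chains are random walks on electrical networks; we refer to \cite{lyons-peres} for the basic theory. Let $A_x:=\ee^{-\beta\xi_x}$. Put $\rho_x:=1$ in model (B) and $\rho_x:=A_x/\sh(A_x)$ in model (M), with $\rho_\rt:=1$. We agree that $\sh(t):=t$ in model (B). In both models,
\begin{equation}\label{rho}
1\le\rho_x\le\frac{1+A_x}{\sh(1)},\qquad\hbox{and $\rho_x$, $A_x/\rho_x$ are non-decreasing functions of $A_x$.}
\end{equation}
The edge $\{\pa x,x\}$ has conductance $\ee^{-\beta V(x)}/\rho_x$. The total weight of the vertex $x$, loop included, is $\ee^{-\beta V(x)}{\mathsf m}_x$, where $1\le{\mathsf m}_x\le(d+1)\ee^{\beta B}$.

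Let $\ee^{-\beta V(x)}\C_x$ be the effective conductance from $x$ to infinity in the subtree $\T_x$ rooted at $x$. Each $\C_x$ is distributed as $\C:=\C_\rt$. The series and parallel laws give
\begin{equation}\label{recursion}
\C_x=\sum_{y:\,\pa y=x}D_y\le d\,\ee^{\beta B},\qquad\hbox{where}\quad D_y:=A_yq_y\C_y,\quad q_y:=\frac1{1+\rho_y\C_y}.
\end{equation}
Say that $x$ is {\it good} if some ray $x=y_0,y_1,\dots$ of $\T_x$ satisfies $V(y_k)-V(x)\le-\delta_0k$ for all $k$. A branching random walk killed above a line whose slope exceeds its minimal speed survives with positive probability \cite{blsw}. By \eqref{feasible}, we can therefore fix $\delta_0>0$ such that $\P(\rt\hbox{ is good})>0$. For good $x$,
\begin{equation}\label{good}
\frac1{\C_x}\le\sum_{k\ge1}\rho_{y_k}\ee^{\beta[V(y_k)-V(x)]}<\infty .
\end{equation}
Since $\P(\C=0)\le\P(\C=0)^2$, it follows that $\C>0$ a.s. So the walk is transient, and escapes along a ray $(\Xi_n)_{n\ge0}$, with $|\Xi_n|=n$.

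Put $p_y:=D_y/\C_{\pa y}$. When a current flows from the root to infinity, crossing the edge $\{\pa y,y\}$ multiplies the current by $p_y$ and the voltage by $q_y$. By \eqref{recursion},
\begin{equation}\label{energy}
\beta V(x)=\sum_{y\in\,]\!]\rt,\,x]\!]}\Big(\log\frac1{p_y}-\log\frac1{q_y}\Big)+\log\frac{\C_x}{\C_\rt}.
\end{equation}
Hence $\beta s$ is the entropy of the escape ray minus the decay rate of the voltage along it. The entropy is at most $\log d$. Theorem \ref{t:aldous}(i) is proved by showing that the decay rate grows linearly in $\beta$.

Near the critical point, both terms are of order $L^{-3}$. Along a spine, $\beta^{-1}\log\C_x$ moves like a centred random walk in an interval of length $L+O(1)$. Voltage is lost near the upper end and current near the lower end. We weight the spine by $\prod q^up^w$ and compute the exponential decay rate up to $o(L^{-3})$. In the non-arithmetic case, an intertwining by Gamma variables shows that the two weights displace the two ends by $-\psi(u)/\beta$ and $-\psi(w)/\beta$, up to constants which do not depend on $(u,w)$. The escape ray corresponds to $u=1-w=\vartheta/\beta$, and differentiation in $u$ gives \eqref{trigamma}.

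We end the section with the law of large numbers. Let $T_x$ be the hitting time of $x$, and
$$
\esc:=\p(T_{\pa\rt}=\infty)=\E\Big[\frac\C{1+\C}\Big]>0,\qquad\hp:=\p(\,\cdot\,|\,T_{\pa\rt}=\infty).
$$
Let $N_n$ be the total time spent in generations $0,\dots,n-1$, and $R_n$ the number of distinct vertices visited in these generations.

\begin{lemma}\label{l:lln}
The limits in \eqref{limits} exist $\p$-a.s., with
$$
s=\lim_{n\to\infty}\frac{\he\,V(\Xi_n)}n,\qquad\frac1v=\lim_{n\to\infty}\frac{\he\,N_n}n\in[1,\infty].
$$
Moreover, $R_n/n\to\lim_k\he(R_k)/k$, $\p$-a.s.
\end{lemma}

The positivity of $v$ is shown in Lemma \ref{l:speed}.

\begin{proof}
This is the usual regeneration argument \cite{lpp,aidekon,mz}. Say that the walk {\it attempts to leave} $\T_x$ when, standing at $x$, it jumps to $\pa x$ in model (B), or proposes $\pa x$ in model (M). Let $\tau_n$ be the hitting time of generation $n$. Up to time $\tau_n$, the walk has used no information on the strict descendants of $X_{\tau_n}$. Given the past, the subtree at $X_{\tau_n}$ and the walk up to its first attempt to leave it are thus distributed as $\omega$ and the walk up to time $T_{\pa\rt}$. Call $n$ a regeneration level if no attempt is ever made. This has conditional probability $\esc$.

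A failure is detected at a stopping time, after which we may test the first generation not yet visited. So there are a.s.\ infinitely many regeneration levels. If $n$ is one of them, the status of the lower levels is decided by time $\tau_n$. Hence the blocks of the trajectory between successive regeneration levels are i.i.d., and under $\hp$ the first block starts at time $0$. By the elementary renewal theorem, the mean height of a block is $1/\esc<\infty$. Within a block, $V$ differs from its initial value by at most $B$ times the height. The lemma follows from the strong law and the renewal-reward theorem. In particular, if $\mathsf V$ is the increment of $V$ over the first block, then $s=\esc\,\he(\mathsf V)$.
\end{proof}

\section{Preliminaries: conductances and the spinal decomposition}\label{s:prelim}

Let $\ell$ be a number such that $-\ell$ is within distance $B$ of a median of $\beta^{-1}\log\C$. Under \eqref{family}, we choose $\ell\in\LL$. The next lemma follows the argument of Dekking and Host \cite{dekking-host}.

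\begin{lemma}\label{l:tails}
Let $\beta$ range over a compact subset of $(0,\infty)$. There exists $K$, depending only on this set and on $d$, $B$, $\sh$, such that for all integers $j\ge0$,
$$
\P(\beta^{-1}\log\C<-\ell-B-jK)\le2^{-2^j},\qquad\P(\beta^{-1}\log\C>-\ell+B+jK)\le2^{-j}.
$$
In particular, $\E(1/\C)\le C\ee^{\beta\ell}$.
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{recursion}, we have $\ee^{-\beta K}\le D_y/\C_y\le\ee^{\beta K}$ for a suitable $K$. The root has at least two children, so the distribution function $F$ of $\beta^{-1}\log\C$ satisfies $F(t-K)\le F(t)^2$. Iterate from the median in both directions, and use $1-2^{-2^{-j}}\le2^{-j}$.
\end{proof}

Define
$$
\theta(x):=P_\omega(T_{\pa\rt}=\infty,\ \Xi_{|x|}=x),\qquad\G(x):=P_\omega(T_{\pa\rt}<\infty\,|\,X_0=x)=\prod_{y\in[\![\rt,\,x]\!]}q_y .
$$
By reversibility, the mean number of visits to $x$ before $T_{\pa\rt}$ is $\ee^{-\beta V(x)}{\mathsf m}_x\G(x)$. Decomposing at the last visit to $x$, we get
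\begin{equation}\label{theta}
\theta(x)=\ee^{-\beta V(x)}\C_x\G(x)=\frac{\C_\rt}{1+\C_\rt}\prod_{y\in\,]\!]\rt,\,x]\!]}p_y .
\end{equation}
Let $\Pi_x:=P_\omega(T_x<T_{\pa\rt})$. Let $\ee^{-\beta V(x)}c_x$ be the effective conductance from $x$ to $\{\pa\rt,\infty\}$ when the strict descendants of $x$ are removed; then $0<c_x\le1/\rho_x\le1$. Decomposing at the first visit to $x$, or to $\pa x$, we also get
\begin{equation}\label{theta2}
\theta(x)=\Pi_x\frac{\C_x}{c_x+\C_x},\qquad\theta(x)=\Pi_{\pa x}\frac{D_x}{c'_x+D_x}\quad(x\ne\rt),
\end{equation}
where $c'_x:=c_{\pa x}+\C_{\pa x}-D_x$. The pair $(\Pi_x,c_x)$ is independent of the strict descendants of $x$ and their labels. The pair $(\Pi_{\pa x},c'_x)$ is independent of these together with $\xi_x$.

The first expression in \eqref{theta2} increases with $\C_x$. Chebyshev's association inequality, summed over $|x|=n$, therefore shows that
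\begin{equation}\label{domination}
\hbox{$\C_{\Xi_n}$ under $\hp$ is stochastically larger than $\C$ under $\P$.}
\end{equation}

\begin{lemma}\label{l:speed}
We have $v>0$. Moreover, for all $t>0$,
\begin{equation}\label{speed}
\frac1{2t}\liminf_{n\to\infty}\frac1n\sum_{k<n}\hp(\C_{\Xi_k}\le t)\ \le\ \frac1v\ \le\ (d+1)\ee^{\beta B}\liminf_{n\to\infty}\frac1n\sum_{k<n}\he\Big[\frac1{\C_{\Xi_k}}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The quenched mean number of visits to $x$ on the event $\{T_{\pa\rt}=\infty\}$ equals $\ee^{-\beta V(x)}{\mathsf m}_x\G(x)[1-\G(x)]$. By \eqref{theta},
$$
\he\,N_n=\sum_{k<n}\he\Big[\frac{{\mathsf m}_{\Xi_k}[1-\G(\Xi_k)]}{\C_{\Xi_k}}\Big].
$$
L\'evy's zero--one law gives $\G(X_n)\to0$, hence $\G(\Xi_k)\to0$, $\hp$-a.s. So \eqref{speed} follows from Lemma \ref{l:lln}. Its right-hand side is finite by \eqref{domination} and Lemma \ref{l:tails}.
\end{proof}

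Put
$$
{\mathfrak h}_n:=\frac1n\sum_{k=1}^n\he\log\frac1{p_{\Xi_k}},\qquad{\mathfrak g}_n:=\frac1n\sum_{k=1}^n\he\log\frac1{q_{\Xi_k}},\qquad{\rm Ent}(x):=\sum_{y:\,\pa y=x}p_y\log\frac1{p_y}.
$$
We have $\theta(y)=\theta(\pa y)p_y$, and $\sup_n\he|\log\C_{\Xi_n}|<\infty$ by \eqref{domination}. With \eqref{energy}, this yields
\begin{equation}\label{entropy}
{\mathfrak h}_n=\frac1n\sum_{k<n}\he\,{\rm Ent}(\Xi_k)\le\log d,\qquad\beta s=\lim_{n\to\infty}({\mathfrak h}_n-{\mathfrak g}_n).
\end{equation}

In the rest of this section we assume \eqref{family}. Let $\gamma$ be a sum of independent copies of $D_y$, the number of terms being one less than an independent size-biased offspring number. There are thus between $1$ and $d-1$ terms. Under a probability $\Q$, take independent random variables $\xi_1,\dots,\xi_n$ with law $\mu$, $\gamma_1,\dots,\gamma_n$ distributed as $\gamma$, and $\C_n$ distributed as $\C$ is under $\P$. Put $S_k:=\xi_1+\dots+\xi_k$, define $A_k$ and $\rho_k$ from $\xi_k$ as before, and set, for $k=n,\dots,1$,
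\begin{equation}\label{spine-rec}
q_k:=\frac1{1+\rho_k\C_k},\qquad\C_{k-1}:=\gamma_k+A_kq_k\C_k,\qquad p_k:=\frac{A_kq_k\C_k}{\C_{k-1}} .
\end{equation}
The path to a vertex $x$ of generation $n$ carries the same data: $\xi_k$ is the label of the ancestor of $x$ in generation $k$, $\gamma_k$ is the sum of $D_y$ over the siblings of this ancestor, and $\C_n=\C_x$. For a non-negative function $F$ of these data, the branching property and \eqref{family} give the many-to-one formula
\begin{equation}\label{mto}
\E\Big[\sum_{|x|=n}F\Big]=\ee^{\eps n}\,\E_\Q[\ee^{\vartheta S_n}F].
\end{equation}
Let $\alpha:=\vartheta/\beta$ and $\G_n:=(1+\C_0)^{-1}\prod_{k=1}^nq_k$. Evaluating $F$ along the escape ray, we deduce from \eqref{theta} and \eqref{energy} that
\begin{align}
\he\,F&=\frac{\ee^{\eps n}}\esc\,\E_\Q\big[\ee^{(\vartheta-\beta)S_n}\,\C_n\G_n\,F\big]\label{ray1}\\
&=\frac{\ee^{\eps n}}\esc\,\E_\Q\Big[\Theta_n\,F\prod_{k=1}^nq_k^\alpha p_k^{1-\alpha}\Big],\qquad\Theta_n:=\frac{\C_n^\alpha\,\C_0^{1-\alpha}}{1+\C_0}.\label{ray2}
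\end{align}

\begin{lemma}\label{l:hot}
If $\beta\le\vartheta$, then $s(\beta)\ge0$.
\end{lemma}

\begin{proof}
Fix $(\gamma_k)$ and $\C_n$. Since $A_kq_k\C_k=(\rho_k/A_k+1/(A_k\C_k))^{-1}$, it follows from \eqref{rho} that all the $\C_k$ and $\rho_k$ are non-increasing functions of $\xi_1,\dots,\xi_n$. So $\ee^{(\vartheta-\beta)S_n}\G_n$ is non-decreasing. By \eqref{ray1}, Harris's inequality and $\E_\Q S_n=0$, we get $\he\,V(\Xi_n)\ge0$.
\end{proof}

\section{Proof of Theorem \ref{t:aldous}}\label{s:aldous}

\noindent{\it Proof of {\rm (i)}.} By \eqref{entropy}, it suffices to prove that ${\mathfrak g}_n\ge c\beta-C$, with $c$ and $C$ independent of $n$ and $\beta$. We assume $\ee^{\beta\delta_0}\ge2$.

In model (B), \eqref{good} gives $1+\C_x\ge\ee^{\beta\delta_0}$ for good $x$. By \eqref{domination},
$$
{\mathfrak g}_n\ge\E\log(1+\C)\ge\beta\delta_0\,\P(\rt\hbox{ is good}).
$$

In model (M), let $E_x$ be the event that $x$ is good and $\xi_x\le-\delta_0$. Its probability $\pi_0$ is positive and does not depend on $\beta$. On $E_x$, \eqref{good} and \eqref{rho} give $1/\C_x\le4/\sh(1)$, so
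$$
\frac1{D_x}=\frac1{\sh(A_x)}+\frac1{A_x\C_x}\le\frac6{\sh(1)},\qquad\frac1{q_x}\ge A_x\C_x\ge\frac{\sh(1)}4\,\ee^{\beta\delta_0}.
$$
On the other hand, we always have $D_x\le\sh(A_x)\le1$. Thus $\frac{D_x}{c'_x+D_x}$ is always at most $\frac1{c'_x+1}$, and on $E_x$ it is at least $\frac{\sh(1)}6\frac1{c'_x+1}$. By \eqref{theta2} and independence,
$$
\E[\theta(x){\bf 1}_{E_x}]\ge\frac{\sh(1)\pi_0}6\,\E[\theta(x)].
$$
Summing over each generation gives ${\mathfrak g}_n\ge\frac{\sh(1)\pi_0}6\,[\beta\delta_0+\log\frac{\sh(1)}4]$.\hfill$\Box$

\medskip
\noindent{\it Proof of {\rm (ii)}.} Here \eqref{family} holds with $\mu$ symmetric and $\vartheta=\beta_0/2$. We use a reversal symmetry of Gallavotti--Cohen type. Consider the network on $\{0,\dots,n\}$ in which the edge $\{k-1,k\}$ has conductance $\ee^{-\beta S_{k-1}}\sh(A_k)$, a symmetric function of $(S_{k-1},S_k)$. Connect each node $0<k<n$ to the ground by a conductance $\ee^{-\beta S_k}\gamma_{k+1}$, node $0$ by $1+\gamma_1$, and node $n$ by $\ee^{-\beta S_n}\C_n$. Then $\G_n$ is the voltage at $n$ when a unit current enters at $0$.

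Let $\G^*_n$ be this voltage when $1+\gamma_1$ and $\C_n$ are both replaced by $1$. The quantity $1/\G_n$ is an affine function, with non-negative coefficients, of each of these two bounded variables. Hence $c\,\C_n\G^*_n\le\C_n\G_n\le C\G_n^*$. As $\C_n$ is independent of $(S_n,\G_n^*)$, \eqref{ray1} gives, with constants independent of $n$ and $t$,
$$
\he\,\ee^{tV(\Xi_n)}\asymp\ee^{\eps n}\,\E_\Q\big[\ee^{(t+\vartheta-\beta/2)S_n}\cdot\ee^{-\beta S_n/2}\G^*_n\big].
$$
Replace $S_k$ by $S_{n-k}-S_n$, and reverse the order of $\gamma_2,\dots,\gamma_n$. This preserves $\Q$. It reflects the network and multiplies all conductances by $\ee^{\beta S_n}$. By symmetry of the Green function, it leaves $\ee^{-\beta S_n/2}\G^*_n$ unchanged, while $S_n$ changes sign. So the last expectation takes the same value at $t=0$ and at $t=\beta-\beta_0$. For the latter value of $t$, we get $\sup_n\he\,\ee^{tV(\Xi_n)}<\infty$.

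Let $\mathsf R$ and $\mathsf V$ be the height and the energy increment of the first regeneration block. For $0<b<1$,
$$
\sum_{j\ge0}\big(\he[b^{\mathsf R}\ee^{t\mathsf V}]\big)^j\le\sum_{n\ge0}b^n\,\he\,\ee^{tV(\Xi_n)}<\infty .
$$
Letting $b\uparrow1$ gives $\he\,\ee^{t\mathsf V}\le1$. A block may consist of a single step, so $\mathsf V$ is not a.s.\ zero. Since $\ee^x>1+x$ for $x\neq0$, we obtain $t\,\he(\mathsf V)<0$, that is, $(\beta-\beta_0)s(\beta)<0$.\hfill$\Box$

\section{A two-boundary eigenvalue problem and proof of Theorem \ref{t:main}}\label{s:main}

In this section we assume \eqref{family} and, unless otherwise stated, $\beta>\vartheta$, so that $0<\alpha<1$. For $u,w>0$, let
$$
\Lambda(u,w):=\limsup_{n\to\infty}\frac1n\log\E_\Q\Big[\prod_{k=1}^nq_k^up_k^w\Big].
$$
This function is finite by Jensen's inequality and Lemma \ref{l:tails}, and convex by H\"older's inequality.

A sequence of parameters $(\vartheta,\beta)$ is called {\it admissible} if $\vartheta\uparrow\beta_c$, $\beta>\vartheta$, and $\beta$ converges to some $\beta_*\in[\beta_c,\infty)$. We omit the index of the sequence. Along an admissible sequence, $\ell\to\infty$. Indeed, \eqref{recursion} and the subadditivity of $t\mapsto t^\alpha$ give $\E[\C^\alpha]\le\ee^\eps\,\E[\C^\alpha(1+\C)^{-\alpha}]$. As $\C$ is bounded and $\eps\to0$, this forces $\C\to0$ in probability. We define a convex function $W$ by
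\begin{equation}\label{W}
\Lambda(u,w)=-\frac{\pi^2\sigma^2}{2\ell^2}+\frac{\pi^2\sigma^2}{\ell^3}\,W(u,w).
\end{equation}
The proofs rest on two lemmas, of which the first is the main step.

\begin{lemma}\label{l:W}
Every admissible sequence has a subsequence along which the following hold.

{\rm (a)} $W=O(1)$, locally uniformly on $(0,\infty)^2$.

{\rm (b)} $W(u,1-u)$ converges locally uniformly on $(0,1)$ to a function $\chi$, which satisfies $\chi(u)=\chi(1-u)>\chi(\frac12)$ for $u\ne\frac12$.

{\rm (c)} If $\LL=\R$, then $\chi(u)+\beta_*^{-1}[\psi(u)+\psi(1-u)]$ is constant.
\end{lemma}

\begin{lemma}\label{l:v}
{\rm (a)} For every $\delta>0$, there exists $C$ such that $v(\beta)\le CL^3\ee^{-\beta(L-C)}$ for all $\vartheta$ sufficiently close to $\beta_c$ and all $\beta\ge\beta_c+\delta$.

{\rm (b)} Along an admissible sequence, $1/v\le C\ee^{\beta\ell}\limsup_n{\mathfrak h}_n$.
\end{lemma}

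The section is arranged as follows.

\smallskip
\qquad$\bullet$ Subsection \ref{ss:thm}: Theorem \ref{t:main} and \eqref{best-metro}, given the two lemmas.

\qquad$\bullet$ Subsection \ref{ss:v}: the transfer operator, and Lemma \ref{l:v}.

\qquad$\bullet$ Subsection \ref{ss:glue}: Lemma \ref{l:W}(a), and the non-arithmetic case.

\qquad$\bullet$ Subsection \ref{ss:lattice}: Lemma \ref{l:W}(b) in the arithmetic case.

\subsection{Proofs of Theorem \ref{t:main} and of (\ref{best-metro})}\label{ss:thm}

We first check that
\begin{equation}\label{normalisation}
\Lambda(\alpha,1-\alpha)=-\eps .
\end{equation}
Take $F=1$ in \eqref{ray2}. Since $\Theta_n$ is bounded, $\Lambda(\alpha,1-\alpha)\ge-\eps$. Conversely,
$$
\E_\Q\Big[\prod_{k=1}^nq_k^\alpha p_k^{1-\alpha}\Big]\le\ee^{n^{1/2}-\eps n}+\Q(\Theta_n<\ee^{-n^{1/2}}).
$$
As $\Theta_n\ge c\,\C_n^\alpha\gamma_1^{1-\alpha}$, Lemma \ref{l:tails} shows that the last probability decays faster than any exponential in $n$. This proves \eqref{normalisation}.

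Next, take $F=\prod_kq_k^{u-\alpha}p_k^{w-1+\alpha}$ in \eqref{ray2}. Jensen's inequality under $\hp$ gives
\begin{equation}\label{jensen}
\limsup_{n\to\infty}\big[(\alpha-u){\mathfrak g}_n+(1-\alpha-w){\mathfrak h}_n\big]\le\Lambda(u,w)-\Lambda(\alpha,1-\alpha).
\end{equation}
In view of \eqref{entropy}, the choice $w=1-u$ yields
\begin{equation}\label{subgradient}
(u-\alpha)\,\beta s\le\frac{\pi^2\sigma^2}{\ell^3}\big[W(u,1-u)-W(\alpha,1-\alpha)\big],\qquad0<u<1 .
\end{equation}

\medskip
\noindent{\it Proof of Theorem \ref{t:main}.} It suffices to prove the estimates along a subsequence of any admissible sequence with $\beta_*>\beta_c$. We take the subsequence of Lemma \ref{l:W}. Then $\alpha\to\alpha_*:=\beta_c/\beta_*\in(0,1)$. By \eqref{normalisation} and Lemma \ref{l:W}(a), $\eps=\frac{\pi^2\sigma^2}{2\ell^2}+O(\ell^{-3})$, that is,
\begin{equation}\label{ell=L}
\ell=L+O(1).
\end{equation}
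Taking $(u,w)=(\alpha,\frac{1-\alpha}2)$ in \eqref{jensen} gives $\limsup_n{\mathfrak h}_n=O(L^{-3})$. Part (i) now follows from Lemma \ref{l:v}.

Using \eqref{subgradient} with $u$ on either side of $\alpha_*$, we see that $L^3s$ is bounded. Any limit point $s_*$ of it satisfies
$$
(u-\alpha_*)\,\beta_*s_*\le\pi^2\sigma^2[\chi(u)-\chi(\alpha_*)],\qquad0<u<1 .
$$
If $\alpha_*\ne\frac12$, the choice $u=\frac12$ and Lemma \ref{l:W}(b) give $(\frac12-\alpha_*)s_*<0$. This proves (ii). If $\LL=\R$, then $\chi$ is differentiable, so $\beta_*s_*=\pi^2\sigma^2\chi'(\alpha_*)$. This is (iii).\hfill$\Box$

\medskip
\noindent{\it Proof of \eqref{best-metro} and of the last assertion of Theorem \ref{t:square}.} Let $0<\delta<\beta_c/2$. Theorem \ref{t:main}(ii) gives $r(2\beta_c+\delta)\ge c\,\ee^{-(2\beta_c+\delta)L}$, whence the lower bound.

We claim that for $\vartheta$ close to $\beta_c$, we have $s(\beta)\ge0$ for all $\beta\le2\beta_c-\delta$. Otherwise, by Lemma \ref{l:hot}, there is an admissible sequence with $s<0$ and $\beta_c/\beta_*>\frac12$. Fix $u_0\in(\frac12,\beta_c/\beta_*)$. Along a subsequence, we have $\alpha>u_0$ and $W(u_0,1-u_0)>W(\frac12,\frac12)$. By convexity, $W(\alpha,1-\alpha)>W(\frac12,\frac12)$. Then \eqref{subgradient} with $u=\frac12$ gives $s>0$, a contradiction.

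So $r(\beta)>0$ requires $\beta>2\beta_c-\delta$. For all such $\beta$, Lemma \ref{l:v}(a) gives $r(\beta)\le Bv(\beta)\le CL^3\ee^{-\beta(L-C)}$. Both assertions follow.\hfill$\Box$

\subsection{The transfer operator, and proof of Lemma \ref{l:v}}\label{ss:v}

Put $z_k:=\beta^{-1}\log\C_k$. Under $\Q$, the sequence $z_n,z_{n-1},\dots,z_0$ is a Markov chain. By \eqref{spine-rec}, a step $z\to z'$ is driven by a copy $(\xi,\gamma)$ of $(\xi_1,\gamma_1)$, as follows:
$$
q=\frac1{1+\rho\,\ee^{\beta z}},\qquad\ee^{\beta z'}=Aq\,\ee^{\beta z}+\gamma,\qquad p=\frac{Aq\,\ee^{\beta z}}{\ee^{\beta z'}} .
$$
These formulas make sense for all $z\in\R$, and give
\begin{equation}\label{step}
z'=z-\xi+\beta^{-1}\log q-\beta^{-1}\log p .
\end{equation}
Define the operators
$$
\sT f(z)=\sT_{u,w}f(z):=\E_\Q[q^up^wf(z')],\qquad\sT^0f(z):=\E_\Q[f(z-\xi)].
$$
Then $\E_\Q[\prod_{k\le n}q_k^up_k^w]=\E[\sT^n1(\beta^{-1}\log\C)]$.

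The function $\varphi(t):=\log M(-t)$ is analytic near $0$. The function $\zeta^{-1}\,{\rm Im}\,\varphi(a+i\zeta)$ is real-analytic in $(a,\zeta)$, is even in $\zeta$, and equals $\varphi'(a)$ at $\zeta=0$. By the implicit function theorem, for small $\zeta>0$ there is a real number $a=a_\zeta=O(\zeta^2)$ such that $\varphi(a+i\zeta)$ is real. Put $\lambda=\lambda_\zeta:=\ee^{\varphi(a+i\zeta)}$. Then
\begin{equation}\label{sine}
\log\lambda=-\frac{\sigma^2\zeta^2}2+O(\zeta^4),\qquad\sT^0f=\lambda f\ \hbox{ for }\ f(z)=\ee^{az}\sin(\zeta(b-z)),\ b\in\R .
\end{equation}

\medskip
\noindent{\it Proof of Lemma \ref{l:v}.} (a) Let $c_0:=\min(\beta_c/2,\delta)$, so that $c_0\le\min(\vartheta,\beta-\vartheta)$. Take $\zeta:=\pi/(L-1)$. By \eqref{sine}, $-\log\lambda\ge\eps+cL^{-3}$. Fix $K\ge\max(2/c_0,\ 2B+\beta_c^{-1}\log d)$. By \eqref{recursion}, $z_k\le K-B$ for all $k$.

Let $f(z):=\ee^{az}\sin(\zeta(2K-z))$ on $[3K+1-L,\,K]$, and extend $f$ continuously to $\R$ by constants. Then $f$ is bounded away from $0$ and $\infty$, and $\log f$ is Lipschitz with constant $|a|+1/K\le c_0$. By \eqref{step}, $q^\alpha p^{1-\alpha}f(z')\le f(z-\xi)$. Writing $\Psi:=\log(f/\sT^0f)$, we thus have $\ee^\Psi\,\sT_{\alpha,1-\alpha}f\le f$. Iterating this inequality and using \eqref{ray2}, we see that $\ee^{-\eps n}\,\he\exp(\sum_{k=1}^n\Psi(z_k))$ is bounded in $n$. By Jensen's inequality,
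$$
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\he\,\Psi(z_k)\le\eps .
$$
Now $\Psi=-\log\lambda\ge\eps+cL^{-3}$ on $[4K+1-L,\,K-B]$, and $\Psi\ge-c_0B$ everywhere. Hence
$$
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\hp(z_k<4K+1-L)\ge cL^{-3},
$$
with $c$ independent of $\beta$. We conclude by the first inequality in \eqref{speed}.

(b) By Lemma \ref{l:tails}, with probability at least $c$, all the children $y$ of the root satisfy $D_y\asymp\ee^{-\beta\ell}$. On this event, $\C\asymp\ee^{-\beta\ell}$ and ${\rm Ent}(\rt)\ge c$. So for all $t>0$,
$$
\E\Big[\frac1{t+\C}\Big]\le\min\Big(\frac1t,\,C\ee^{\beta\ell}\Big)\le\frac C{t+\ee^{-\beta\ell}}\le C\ee^{\beta\ell}\,\E\Big[\frac{\C\,{\rm Ent}(\rt)}{t+\C}\Big].
$$
We apply this with $t=c_x$ in \eqref{theta2} and sum over $|x|=k$. This gives $\he[1/\C_{\Xi_k}]\le C\ee^{\beta\ell}\,\he\,{\rm Ent}(\Xi_k)$. It remains to use \eqref{speed} and \eqref{entropy}.\hfill$\Box$

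\subsection{Proof of Lemma \ref{l:W}: gluing two half-lines}\label{ss:glue}

We fix an admissible sequence and $u,w>0$. Constants and $o(1)$ terms refer to this sequence.

Near the upper boundary $z=0$ we can neglect $\gamma$. Near the lower boundary $z=-\ell$ we can neglect $\rho$, and we use the coordinate $\tilde z:=-\ell-z$. The two resulting problems have the same form. Put
$$
(\eta_+,\rho_+,u_+):=(-\xi,\ \rho,\ u),\qquad(\eta_-,\rho_-,u_-):=(\xi,\ \gamma\ee^{\beta\ell}/A,\ w),
$$
and
\begin{align*}
\sT_\pm f(y)&:=\E_\Q\Big[(1+\rho_\pm\ee^{\beta y})^{-u_\pm}\,f\big(y+\eta_\pm-\beta^{-1}\log(1+\rho_\pm\ee^{\beta y})\big)\Big],\\
\sK_\pm f(y)&:=\E_\Q\big[\exp(-\rho_\pm\ee^{\beta y})\,f(y+\eta_\pm)\big].
\end{align*}
By Lemma \ref{l:tails}, $\Q(|\log\rho_\pm|>t)\le C\ee^{-ct}$.

Suppose that $f$ is bounded by $C\ell$ and is $C\ell$-Lipschitz, and write $\tilde f(z):=f(\tilde z)$. Then
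\begin{equation}\label{decouple}
\sup_{z\ge-3\ell/4}|\sT f(z)-\sT_+f(z)|\le C\ee^{-c\ell},\qquad\sup_{z\le-\ell/4}|\sT\tilde f(z)-\sT_-f(\tilde z)|\le C\ee^{-c\ell}.
\end{equation}
Indeed, in the first range we have $\log\frac1p\le C\rho_-\ee^{-\beta\ell/4}$, so $\E_\Q\min(1,\log\frac1p)\le C\ee^{-c\ell}$. In the second range, $\log\frac1q\le C\ee^{-\beta\ell/4}$, and $\log\frac1p$ differs from $\log(1+\rho_-\ee^{\beta\tilde z})$ by at most $\log\frac1q$. In both cases we conclude by \eqref{step}.

Let $G_u$ be a Gamma variable with shape $u$ and scale $1$, and put
$$
J_uf(z):=\e[f(z+\beta^{-1}\log G_u)].
$$
The density of $\log G_u$ has an integrable derivative, so $J_uf$ is $C\|f\|_\infty$-Lipschitz. From the identity $\e[\ee^{-tG_u}F(G_u)]=(1+t)^{-u}\,\e[F(\frac{G_u}{1+t})]$, we get, for $t\ge0$,
\begin{equation}\label{gamma}
J_u\big(\ee^{-t\ee^{\beta\cdot}}f\big)(z)=(1+t\ee^{\beta z})^{-u}\,(J_uf)\big(z-\beta^{-1}\log(1+t\ee^{\beta z})\big).
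\end{equation}
This gives the intertwining relation
\begin{equation}\label{intertwining}
\sT_\pm J_{u_\pm}=J_{u_\pm}\sK_\pm .
\end{equation}
The point is that $\sK_\pm$ do not depend on $(u,w)$.

Let $U_\pm$ and $H_\pm(y)=\kappa_\pm(y)-y$ be the functions associated with $\sK_\pm$ by Lemma \ref{l:harmonic}. Thus $\sK_\pm U_\pm=U_\pm$, the functions $\kappa_\pm$ are bounded and $\LL$-periodic, and $U_\pm-H_\pm$ tends to $0$ at $-\infty$, uniformly along the sequence.

Fix a strictly positive $\LL$-periodic trigonometric polynomial $P$; if $\LL=\R$, take $P=1$. The operator $J_u$ multiplies $\ee^{itz}$ by $\Gamma(u+it/\beta)/\Gamma(u)\ne0$. Hence there are real $\LL$-periodic trigonometric polynomials $P_\pm$, whose coefficients converge along the sequence, such that $J_uP_+(z)=P(z)=J_wP_-(-z)$. Define
\begin{equation}\label{b}
b_+(z):=z+\frac{J_u(P_+H_+)(z)}{P(z)},\qquad b_-(z):=-z+\frac{J_w(P_-H_-)(-z)}{P(z)} .
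\end{equation}
Writing $Y:=\beta^{-1}\log G_u$, we have
\begin{equation}\label{b2}
P(z)b_+(z)=\e\big[P_+(z+Y)\,(\kappa_+(z+Y)-Y)\big],
\end{equation}
and similarly for $b_-$. So $b_\pm$ are $\LL$-periodic and uniformly bounded.

\begin{claim}\label{c:sandwich}
We have $\min(b_++b_-)-o(1)\le W(u,w)\le\max(b_++b_-)+o(1)$.
\end{claim}

\noindent{\it Proof of Claim \ref{c:sandwich}.} Let $b$ be a real number, bounded along the sequence, to be chosen later. Put $\zeta:=\pi/(\ell+b)$, and let $a$, $\lambda$ be as in \eqref{sine}. Then
\begin{equation}\label{lambda-b}
\log\lambda=-\frac{\pi^2\sigma^2}{2\ell^2}+\frac{\pi^2\sigma^2}{\ell^3}\,b+O(\ell^{-4}).
\end{equation}
Write $I_+:=[-3\ell/4,\infty)$, $I_-:=(-\infty,-\ell/4]$, $I:=I_+\cap I_-$, and $\Upsilon(z):=\ell^{-2}+1-\sT1(z)$.

\smallskip
{\bf Step 1: barriers.} Let $g_+(z):=\cos(\frac{6\pi}{5\ell}(z+\frac{3\ell}8))$ for $|z+\frac{3\ell}8|\le\frac{2\ell}5$, extended continuously by constants. Let $g_-:=\tilde g_+$. Then $c\le g_\pm\le1$. We show that
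\begin{equation}\label{barrier}
\lambda g_\pm-\sT g_\pm\ge c\,\Upsilon\qquad\hbox{on }I_\pm .
\end{equation}
The function $\log g_+$ is $O(1/\ell)$-Lipschitz, so by \eqref{step},
$$
q^up^wg_+(z')\le(q^up^w)^{1/2}g_+(z-\xi)\le g_+(z-\xi)-c\,(1-q^up^w).
$$
Hence $\sT g_+\le\sT^0g_+-c(1-\sT1)$. On $[-3\ell/4,\ell/50]$, Taylor's formula gives
$$
\sT^0g_+=\Big(1-\frac{36}{25}\frac{\pi^2\sigma^2}{2\ell^2}\Big)g_++O(\ell^{-3})\le\lambda g_+-c\,\ell^{-2}.
$$
On $[\ell/50,\infty)$, we have $\sT g_+\le\E_\Q[q^u]=o(1)$. This proves \eqref{barrier} for $g_+$. The proof for $g_-$ is the same, using $p\le(1+\rho_-\ee^{\beta\tilde z})^{-1}$ in the last step.

\smallskip
{\bf Step 2: approximate eigenfunctions.} Define
$$
R_\pm(y):=\big[\zeta^{-1}\ee^{\pm ay}\sin(\zeta H_\pm(y))-H_\pm(y)\big]{\bf 1}_{\{y\le0\}},\qquad\Phi_\pm:=(U_\pm+R_\pm)\,{\bf 1}_{[-\ell,\infty)},
$$
and
$$
f_+(z):=J_u(P_+\Phi_+)(z),\qquad f_-(z):=\ee^{-a\ell}J_w(P_-\Phi_-)(\tilde z).
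$$
Since $a=O(\ell^{-2})$, we have $|R_\pm(y)|\le C\ell^{-2}(1+|y|)^3$ for $y\ge-\ell$. So $|\Phi_\pm|\le C\ell$, and $f_\pm$ are bounded by $C\ell$ and are $C\ell$-Lipschitz. We show that, uniformly on $I_\pm$,
\begin{equation}\label{approx}
|\lambda f_\pm-\sT f_\pm|=o(1)\,\Upsilon .
\end{equation}
We treat the sign $+$. Since $H_+(y-\xi)=H_+(y)+\xi$, we have $\sT^0H_+=H_+$, and by \eqref{sine} the function $\ee^{ay}\sin(\zeta H_+(y))$ is an eigenfunction of $\sT^0$ with eigenvalue $\lambda$. Consequently, on $[-\ell+B,-B]$,
$$
\lambda\Phi_+-\sK_+\Phi_+=(\lambda-1)(U_+-H_+)+(\sT^0-\sK_+)R_+ .
$$
The non-negative kernel $\sT^0-\sK_+$ has mass at most $C\ee^{cy}$ at $y$. On $[-B,\infty)$, $U_+$ is bounded, so $\lambda\Phi_+-\sK_+\Phi_+=O(\ell^{-2})$. Altogether,
$$
|\lambda\Phi_+-\sK_+\Phi_+|\le\ell^{-2}\phi+C\ell\,{\bf 1}_{(-\infty,-\ell+B)},
$$
where $\phi$ is a bounded function which is the same for the whole sequence and tends to $0$ at $-\infty$. Multiplication by $P_+$ commutes with $\sK_+$. By \eqref{intertwining} and \eqref{decouple}, we obtain
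$$
|\lambda f_+-\sT f_+|\le C\ell^{-2}J_u\phi+C\ee^{-c\ell}\qquad\hbox{on }I_+ .
$$
By choosing $K$ large, we make $J_u\phi$ as small as we like on $(-\infty,-K]$. On $[-K,\infty)$, the function $1-\sT1$ is bounded below by a positive constant depending on $K$. This proves \eqref{approx} for $f_+$. The proof for $f_-$ is identical in the coordinate $\tilde z$, with $(\xi,a)$ replaced by $(-\xi,-a)$.

\smallskip
{\bf Step 3: the overlap.} Let $z\in I$ and $Z:=z+Y$. The event $\{Z\notin[-\ell,-\ell/8]\}$ has probability $O(\ee^{-c\ell})$. Off this event,
\begin{align*}
\Phi_+(Z)&=\zeta^{-1}\ee^{aZ}\sin\big(\zeta(\kappa_+(Z)-Y-z)\big)+o(1)\\
&=\ee^{az}\big[-\zeta^{-1}\sin(\zeta z)+(\kappa_+(Z)-Y)\cos(\zeta z)\big]+O(\zeta(1+Y^2))+o(1).
\end{align*}
By \eqref{b2}, uniformly on $I$,
$$
f_+(z)=\ee^{az}P(z)\big[-\zeta^{-1}\sin(\zeta z)+b_+(z)\cos(\zeta z)\big]+o(1).
$$
The same computation applies to $f_-$. Using $\ell\in\LL$, $\ee^{-a\ell-a\tilde z}=\ee^{az}$ and $\zeta\tilde z=-\pi+\zeta(b-z)$, it gives
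$$
f_-(z)=\ee^{az}P(z)\big[-\zeta^{-1}\sin(\zeta z)+(b-b_-(z))\cos(\zeta z)\big]+o(1).
$$
Hence, uniformly on $I$,
\begin{equation}\label{overlap}
f_\pm\ge c\,\ell,\qquad f_+(z)-f_-(z)=P(z)\,[b_+(z)+b_-(z)-b]\cos(\zeta z)+o(1).
\end{equation}
Observe that $\cos(\zeta z)>\frac13$ on $[-\frac{3\ell}8,-\frac\ell4]$, and $\cos(\zeta z)<-\frac13$ on $[-\frac{3\ell}4,-\frac{5\ell}8]$.

\smallskip
{\bf Step 4: the upper bound.} Fix $\delta>0$. Take $b:=\max(b_++b_-)+\delta$, $\delta':=\frac\delta4\min P$, and $F_\pm:=f_\pm+\delta'g_\pm$. By \eqref{barrier} and \eqref{approx}, $\sT F_\pm\le\lambda F_\pm-c\ell^{-2}$ on $I_\pm$. Define $F:=\min(F_+,F_-)$ on $I$, and $F:=F_\pm$ on $I_\pm\setminus I$. Then $F\le F_\pm$ on $I_\pm$. By \eqref{overlap}, each $z\in\R$ satisfies one of the following:
$$
F(z)=F_+(z)\ \hbox{ and }\ z\ge-\tfrac{5\ell}8,\qquad\hbox{or}\qquad F(z)=F_-(z)\ \hbox{ and }\ z\le-\tfrac{3\ell}8 .
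$$
The steps of the chain obey
\begin{equation}\label{jumps}
c\min(1,\ee^{\beta z})\le\ee^{\beta z'}\le C\ee^{\beta z}+\gamma .
\end{equation}
So in the first case $z'\in I_+$, and in the second case $z'\in I_-$ except with probability $O(\ee^{-c\ell})$. Since $|F_\pm|\le C\ell$, it follows that
\begin{equation}\label{super}
\sT F\le\lambda F-c\,\ell^{-2}\qquad\hbox{on }\R .
\end{equation}

We check that $F\ge0$. This holds on $I$ by \eqref{overlap}. Suppose that $-t:=\inf_{z\ge-\ell/4}F(z)/g_+(z)<0$. Then $F\ge-tg_+$ on $I_+$. For $z\ge-\ell/4$, we get from \eqref{super}, \eqref{jumps} and \eqref{barrier} that
$$
\lambda F(z)\ge-t\,\sT g_+(z)\ge-t(\lambda-c\ell^{-2})g_+(z).
$$
This contradicts the definition of $t$. So $F\ge0$ on $I_+$. Knowing this, we apply the same argument with $g_-$ on $(-\infty,-3\ell/4]$, and get $F\ge0$ on $\R$.

Now \eqref{super} gives $F\ge c\ell^{-2}$, hence $\sT^n1\le C\ell^3\lambda^n$ and $\Lambda(u,w)\le\log\lambda$. By \eqref{lambda-b}, $W(u,w)\le b+o(1)$.

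\smallskip
{\bf Step 5: the lower bound.} Take instead $b:=\min(b_++b_-)-\delta$ and $F_\pm:=f_\pm-\delta'g_\pm$, and glue with the maximum on $I$. The proof of \eqref{super}, with the inequalities reversed, gives $\sT F\ge\lambda F$. So the bounded function $F^*:=\max(F,0)$ satisfies $\sT F^*\ge\lambda F^*$, and $F^*\ge c\ell$ on $I$.

Started from $\beta^{-1}\log\C$, the chain enters $I$ with positive probability. Indeed, it starts below $-3\ell/4$ with positive probability. From any $z\le-3\ell/4$, a step with $\xi\le-c$ and $\gamma\le C\ee^{-\beta\ell}$ moves it up by at least $c/2$, and by \eqref{jumps} this step cannot jump over $I$. Hence $\E[\sT^jF^*(\beta^{-1}\log\C)]>0$ for some $j$. It follows that $\Lambda(u,w)\ge\log\lambda$, so $W(u,w)\ge b-o(1)$. As $\delta$ is arbitrary, the claim is proved.\hfill$\Box$

\medskip
For convex functions on an open set, pointwise boundedness and pointwise convergence are automatically locally uniform. So Claim \ref{c:sandwich}, with $P=1$, proves Lemma \ref{l:W}(a).

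By Lemma \ref{l:harmonic} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $\kappa_+$ and $\kappa_-$ converge uniformly. This subsequence does not depend on $u$, $w$ or $P$. If $\LL=\R$, then $\kappa_\pm$ are constants. Since $\e\log G_u=\psi(u)$, Claim \ref{c:sandwich} and \eqref{b2} give
$$
W(u,w)=\kappa_++\kappa_--\frac{\psi(u)+\psi(w)}\beta+o(1).
$$
This proves (c). It also proves (b) in the non-arithmetic case, because $\psi$ is strictly concave.

\subsection{Proof of Lemma \ref{l:W}: the arithmetic case}\label{ss:lattice}

Let $\LL=\Delta{\mathbb Z}$, with $\Delta>0$. In this subsection, $\beta$ and $H_\pm$ denote the limits along the subsequence just chosen, and $\varrho:=\ee^{\beta\Delta}$. By \eqref{b2}, the functions $b_\pm$ converge uniformly to those defined by \eqref{b} from the limiting objects.

Property (iii) of Lemma \ref{l:harmonic} passes to the limit. It shows that $x\mapsto-\frac{\dd}{\dd x}H_\pm(\beta^{-1}\log x)$ is completely monotone. By Bernstein's theorem, and since $H_\pm(y)+y$ is bounded, there are Radon measures $\nu_\pm$ on $(0,\infty)$ such that
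\begin{equation}\label{levy}
H_\pm(y)=H_\pm(0)+\int(\ee^{-t\ee^{\beta y}}-\ee^{-t})\,\nu_\pm(\dd t).
\end{equation}
As $H_\pm(y+\Delta)=H_\pm(y)-\Delta$, these measures are non-zero and invariant under $t\mapsto\varrho t$. For functions $F$ on $(0,\infty)$, define
\begin{align*}
{\mathscr L}F(x):=[H_+(0)+H_-(0)]F(x)&+\int\Big[\frac1{1+tx}F\Big(\frac x{1+tx}\Big)-\ee^{-t}F(x)\Big]\nu_+(\dd t)\\
&+\int\big[F(x+t)-\ee^{-t}F(x)\big]\,\nu_-(\dd t).
\end{align*}
For $0<u<1$, let ${\mathscr E}_u$ be the space of functions $F(x)=x^{u-1}P(\beta^{-1}\log x)$, with $P$ of class $C^1$ and $\LL$-periodic. For such $F$, the integrands are $O(t)$ at $0$ and $O(t^{-\min(u,1-u)})$ at infinity. So ${\mathscr L}F$ is a continuous function, and it depends continuously (locally uniformly in $x$) on $P\in C^1$.

When $P$ is a positive trigonometric polynomial and $w=1-u$, we insert \eqref{levy} into \eqref{b} and use \eqref{gamma}. This gives $b_+(z)+b_-(z)={\mathscr L}F(x)/F(x)$ at $x=\ee^{\beta z}$. By Claim \ref{c:sandwich} and approximation in $C^1$, every positive $F\in{\mathscr E}_u$ satisfies
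$$
\min\frac{{\mathscr L}F}F\le\liminf W(u,1-u)\le\limsup W(u,1-u)\le\max\frac{{\mathscr L}F}F ,
$$
the function ${\mathscr L}F/F$ being invariant under $x\mapsto\varrho x$. Put
$$
\chi(u):=\inf\Big\{\max\frac{{\mathscr L}F}F:\ F\in{\mathscr E}_u,\ F>0\Big\}.
$$
The previous inequalities show that
\begin{equation}\label{CW}
\chi(u)\ge\min\frac{{\mathscr L}F}F\qquad\hbox{for every positive }F\in{\mathscr E}_u .
\end{equation}
They also reduce Lemma \ref{l:W}(b) to the following statement.

\begin{claim}\label{c:duality}
For each $u\in(0,1)$, there is a positive $F_u\in{\mathscr E}_u$ with ${\mathscr L}F_u=\chi(u)F_u$. Moreover, $\chi(u)=\chi(1-u)>\chi(\frac12)$ for $u\ne\frac12$.
\end{claim}

\noindent{\it Proof of Claim \ref{c:duality}.} The operator $\mathscr L$ commutes with the dilation $F\mapsto F(\varrho\,\cdot)$. Indeed, we change variables in the two integrals, using the invariance of $\nu_\pm$. By \eqref{levy}, the terms in $\ee^{-t}$ produce the corrections $\Delta\,F(\varrho x)$ and $-\Delta\,F(\varrho x)$, which cancel.

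Let $k(x,y):=\frac1{x+y}$. The expressions
$$
\frac1{1+tx}\,k\Big(\frac x{1+tx},y\Big)=\frac1{x+y+txy},\qquad k(x+t,y)=\frac1{x+y+t}
$$
are symmetric in $(x,y)$. So $\mathscr L$ has the same action on $k$ in either variable. By commutation with the dilation, the same is true for each term of the series
$$
{\mathcal K}(x,y):=\sum_{j\in{\mathbb Z}}\frac{\varrho^{j(1-u)}}{\varrho^jx+y}.
$$
Each term is positive and dominates the absolute values of its images under $x\partial_x$ and $y\partial_y$. So $\mathscr L$ may be applied term by term, and ${\mathscr L}_x{\mathcal K}={\mathscr L}_y{\mathcal K}$. Note that ${\mathcal K}(\cdot,y)\in{\mathscr E}_u$ and ${\mathcal K}(x,\cdot)\in{\mathscr E}_{1-u}$.

By definition of $\chi(u)$, the linear subspace $\{(F,\ \chi(u)F-{\mathscr L}F):\,F\in{\mathscr E}_u\}$ of $C([1,\varrho])^2$ does not meet the open cone of pairs of strictly positive functions. By the Hahn--Banach and Riesz theorems, there are finite non-negative measures $m_1$, $m_2$ on $[1,\varrho]$, not both zero, such that
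$$
\int{\mathscr L}F\,\dd m_2=\chi(u)\int F\,\dd m_2+\int F\,\dd m_1,\qquad F\in{\mathscr E}_u .
$$
Taking $F>0$ shows that $m_2\ne0$. Now take $F={\mathcal K}(\cdot,y)$, and put $K_i(y):=\int{\mathcal K}(x,y)\,m_i(\dd x)$. Then $K_2$ is a positive element of ${\mathscr E}_{1-u}$, and
$$
{\mathscr L}K_2=\chi(u)K_2+K_1 .
$$
By \eqref{CW}, $\chi(1-u)\ge\chi(u)$, with strict inequality if $m_1\neq0$. Exchanging $u$ and $1-u$ shows that equality holds. So $m_1=0$, and we may take $F_{1-u}:=K_2$.

Finally, let $u\ne\frac12$ and $F:=(F_uF_{1-u})^{1/2}\in{\mathscr E}_{1/2}$. For all $x,y>0$,
$$
\frac{F(y)}{F(x)}\le\frac12\Big(\frac{F_u(y)}{F_u(x)}+\frac{F_{1-u}(y)}{F_{1-u}(x)}\Big).
$$
For fixed $x$, the inequality is strict when $y$ is large, because $F_u(y)/F_{1-u}(y)\asymp y^{2u-1}$. The measure $\nu_-$ charges every neighbourhood of infinity. Hence ${\mathscr L}F/F<\chi(u)$ on $[1,\varrho]$, and $\chi(\frac12)<\chi(u)$. This proves the claim, and completes the proof of Lemma \ref{l:W}.\hfill$\Box$

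\appendix
\section{A one-dimensional random walk with soft killing}\label{s:A}

Let $\eta$ have a fixed, centred, non-degenerate law on $[-B,B]$, and let $\LL$ be the closed group generated by its support. Let $\rho>0$ be a random variable, possibly dependent on $\eta$, such that $\p(|\log\rho|>t)\le C_1\ee^{-c_1t}$ for all $t\ge0$. Let $\beta$ belong to a fixed compact subset of $(0,\infty)$, and put
$$
\sK f(y):=\e[\exp(-\rho\,\ee^{\beta y})f(y+\eta)].
$$
The constants and the convergence in the next lemma are uniform in $\beta$ and in the joint law of $(\eta,\rho)$, for given $c_1$, $C_1$.

\begin{lemma}\label{l:harmonic}
There exist functions $U$ and $H(y)=\kappa(y)-y$ on $\R$ with the following properties.

{\rm (i)} $\sK U=U$. Moreover, $0\le U\le C$ on $[0,\infty)$, and $|U(y)+y|\le C$ for $y\le0$.

{\rm (ii)} $\kappa$ is $\LL$-periodic, bounded by $C$ and $C$-Lipschitz, and $U(y)-H(y)\to0$ as $y\to-\infty$.

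{\rm (iii)} For every $t>0$, the function $x\mapsto H(\beta^{-1}\log x)-H(\beta^{-1}\log(x+t))$ is completely monotone on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $(\eta_k,\rho_k)$ be i.i.d.\ copies of $(\eta,\rho)$. Let $S_n:=\eta_1+\dots+\eta_n$ and, under $\p_y$, $Y_n:=y+S_n$. Given these variables, declare step $k$ fatal with probability $1-\exp(-\rho_k\ee^{\beta Y_{k-1}})$, independently for different $k$. Let $\sk$ be the first fatal step. A step from $y$ is fatal with probability at most $C\ee^{cy}$, and with probability at least $c$ if $y\ge0$. By recurrence, $\sk<\infty$ a.s.

We first bound the tails of $Y_\sk$. Let $i\ge0$, and start from a point of $[-i-1,-i)$. With probability at least $c/(1+i)$, the walk gets above $-i+1$ in a bounded number of steps, then reaches $[0,\infty)$ before going below $-i$ (gambler's ruin), and then makes a fatal step. So, from any starting point, the mean number of visits to $[-i-1,-i)$ before time $\sk$ is at most $C(1+i)$. Hence
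\begin{equation}\label{killing-tail}
\sup_{y\in\R}\p_y(Y_{\sk-1}<-j)\le\sum_{i\ge j}C(1+i)\ee^{-ci}\le C\ee^{-cj},\qquad j\ge0 .
\end{equation}
To exceed $\max(y,0)+j$ by time $\sk$, the walk must survive at least $j/B-2$ steps from non-negative positions. This has probability at most $C\ee^{-cj}$. In particular, $\sup_{y\le0}\e_y(Y_\sk^2)\le C$.

Put $\varkappa(y):=\e_y(Y_\sk)$ and $U(y):=\varkappa(y)-y$. Conditioning on the first step and using $\e(\eta)=0$, we get $\sK U=U$. Let $\tau:=\inf\{n:\,S_n\le-N\}$. Optional stopping at $\tau\wedge\sk$, which is justified by the upper tail bound above, gives
$$
\e_y[S_\sk{\bf 1}_{\{\sk\le\tau\}}]=\e\Big[|S_\tau|\exp\Big(-\ee^{\beta y}\sum_{k=1}^\tau\rho_k\ee^{\beta S_{k-1}}\Big)\Big].
$$
The left-hand side tends to $U(y)$ as $N\to\infty$. So $U$, as a function of $x=\ee^{\beta y}$, is a pointwise limit of completely monotone functions, and is itself completely monotone. In particular it is non-negative and non-increasing, which completes (i). It is also convex in $x$. As $U(y-1)-U(y)\le C$ for $y\le0$, it follows that $U$ and $\varkappa$ are $C$-Lipschitz on $(-\infty,0]$.

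Let $N\ge B$, $y<-N$ and $\tau':=\inf\{n:\,Y_n\ge-N\}$. By \eqref{killing-tail}, $\p_y(\sk\le\tau')\le C\ee^{-cN}$. The strong Markov property and the Cauchy--Schwarz inequality give
$$
|\varkappa(y)-\e_y\,\varkappa(Y_{\tau'})|\le C\ee^{-cN}.
$$
The ladder heights have finite mean. By the renewal theorem (see \cite[Chapter VIII]{asmussen}), the law of $Y_{\tau'}$ converges weakly as $y\to-\infty$ along a coset of $\LL$. The convergence is uniform over the cosets, since in the arithmetic case the overshoots on different cosets are translates of one another. This law depends only on the law of $\eta$, and $\varkappa$ is uniformly bounded and Lipschitz. Letting $N\to\infty$, we conclude that
$$
\sup_{l\in\LL,\ l\ge0}|\varkappa(y)-\varkappa(y-l)|\to0\qquad\hbox{uniformly, as }y\to-\infty .
$$
Hence $\kappa(y):=\lim_{l\in\LL,\,l\to\infty}\varkappa(y-l)$ exists and satisfies (ii). Finally, $H(y)=\lim_l[U(y-l)-l]$. Each function $y\mapsto U(y-l)-l$ has property (iii), and this property is preserved by pointwise limits.
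\end{proof}

\section{Proof of (\ref{best-all})}\label{s:B}

\noindent{\bf Upper bound.} Let ${\mathcal M}(x)$ be the minimum, over the rays of $\T_x$, of the supremum of $V$ along the ray, $x$ included. Then
\begin{equation}\label{minimax}
{\mathcal M}(x)=\max\Big(V(x),\ \min_{y:\,\pa y=x}{\mathcal M}(y)\Big).
\end{equation}
Let $\pi_1:=\P({\mathcal M}(\rt)=0)$, which is positive because the root may be good. For $t\ge0$, we have $\P({\mathcal M}(\rt)>t+B)\le\P({\mathcal M}(\rt)>t)^2$. So ${\mathcal M}(\rt)$ is integrable.

Consider any search algorithm. Let ${\mathcal M}_n$ be the minimum of ${\mathcal M}$ over the vertices that may be opened at step $n+1$. By \eqref{minimax},
$$
0\le{\mathcal M}_{n-1}-{\mathcal M}_n\le B\,{\bf 1}_{\{{\mathcal M}(x(n))=V(x(n))\}} .
$$
When $x(n)$ is chosen, its subtree is unexplored. So ${\mathcal M}(x(n))-V(x(n))$ is distributed as ${\mathcal M}(\rt)$, and $\e\,{\mathcal M}_n\ge-B\pi_1n$. Also, ${\mathcal M}_n\le{\mathcal M}(x(k))$ for $k\le n$. The maximum of $n$ identically distributed integrable variables has expectation $o(n)$. Hence $\e\min_{k\le n}V(x(k))\ge-B\pi_1n-o(n)$, and $r_{\rm opt}\le B\pi_1$.

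To bound $\pi_1$, take $\zeta:=\pi/(L-1)$ in \eqref{sine}, so that $\lambda<\ee^{-\eps}$. Let $\tau$ be the exit time of $(S_n)$ from $[2B+3-L,\,0]$. Under $\Q$, the process $\lambda^{-n}\ee^{-aS_n}\sin(\zeta(B+1-S_n))$ is a martingale, and it is at least $c\lambda^{-n}/L$ for $n\le\tau$. So $\E_\Q(\lambda^{-\tau})\le CL$.

By \eqref{mto}, the mean number of paths of length $n$ along which $V$ stays in this interval is at most $\ee^{\eps n}\Q(\tau>n)$, which tends to $0$. Thus, a.s.\ on $\{{\mathcal M}(\rt)=0\}$, some path first leaves the interval through its lower end. By \eqref{mto} again,
$$
\pi_1\le\ee^{\vartheta(2B+3-L)}\,\E_\Q(\ee^{\eps\tau})\le CL\,\ee^{-\vartheta L}.
$$
This gives the upper bound in \eqref{best-all}.

\medskip
\noindent{\bf Lower bound.} We simulate the walk with $\beta:=3\beta_c$, and open each vertex at the first visit; later visits cost nothing. By \eqref{theta2} and $c_x\le1$,
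$$
\esc=\E\sum_{|x|=n}\theta(x)\ge\esc\ \E\sum_{|x|=n}\Pi_x .
$$
Therefore $\he\,R_n\le n/\esc$. By Lemma \ref{l:lln}, bounded convergence and Theorem \ref{t:main}(ii), we get $r_{\rm opt}\ge|s|\,\esc\ge cL^{-3}\esc$. It remains to prove that $\esc\ge\ee^{-(1+o(1))\beta_cL}$.

Fix $\delta>0$. For an integer $j$, let ${\mathcal N}$ be the number of vertices $x$ with $|x|=j^2$ and $V(x)\le-j-1$. By \eqref{mto} and the central limit theorem, we can fix $j$ so large that, for all $\vartheta<\beta_c$,
$$
\E\,{\mathcal N}\ge\ee^{-(1+\delta/2)\beta_cj}\,\Q\big(-(1+\tfrac\delta2)j\le S_{j^2}\le-j-1\big)\ge2\ee^{-(1+\delta)\beta_cj}.
$$
For each of these vertices, Rayleigh's principle gives $1/\C\le C_j+\ee^{-\beta(j+1)}/\C_x$, where $C_j$ bounds the resistance of the path to $x$. So there exists $K=K(j)$ such that, for $y\le-K$, the inequality $\C_x\ge\ee^{\beta y}$ implies $\C\ge\ee^{\beta(y+j)}$.

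Put $t(y):=\min\{\P(\C\ge\ee^{\beta y}),\,d^{-j^2}\}$. Since ${\mathcal N}t(y)\le1$, we have, for $y\le-K$,
$$
\P(\C\ge\ee^{\beta(y+j)})\ge\E[1-(1-t(y))^{\mathcal N}]\ge\tfrac12\,t(y)\,\E\,{\mathcal N}.
$$
Hence $t(y+j)\ge\ee^{-(1+\delta)\beta_cj}\,t(y)$. We iterate from $y=-\ell-B$, where $t(y)=d^{-j^2}$, and use \eqref{ell=L}. This gives
$$
\esc\ge c\,\P(\C\ge\ee^{-\beta K})\ge c\,\ee^{-(1+\delta)\beta_cL}.
$$
Since $\delta$ is arbitrary, the proof of Theorem \ref{t:square} is complete.\hfill$\Box$

\end{document}
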